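\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\trans}{\mathsf{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\title[Power functions of monotone MANOVA tests]{Coefficientwise monotonicity of the power functions of monotone MANOVA tests}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove that the power of every monotone invariant test in the multivariate analysis of variance increases with each noncentrality parameter. This answers a question left open by Perlman and Olkin in 1980, and it covers Pillai's trace test at every significance level. The monotonicity holds coefficientwise, and it comes from a positivity theorem for Jack polynomials that we obtain by splitting an alphabet. We also prove monotonicity for tests of independence, and we show that the power of Wilks' test is Schur-concave.
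\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ and $Z$ be real Gaussian matrices of sizes $p\times r$ and $p\times n$, where $p\le r+n$. Suppose that their $r+n$ columns are independent with a common nonsingular covariance matrix $\Sigma$, and that $\E Y=M$ and $\E Z=0$. Testing the hypothesis $M=0$ is the canonical form of the \emph{multivariate analysis of variance} (MANOVA). An \emph{invariant test} rejects with probability $\phi(b)\in[0,1]$, where $\phi$ is a Borel function of the eigenvalues $b_1\ge\cdots\ge b_p$ of
\begin{align*}
YY^\trans(YY^\trans+ZZ^\trans)^{-1}.
\end{align*}
We call the test \emph{monotone} if $\phi$ is nondecreasing for the coordinatewise order, and \emph{trivial} if $\phi(b)$ is almost surely constant when $M=0$. Put $s:=\min(p,r)$. The \emph{power function}
\begin{align*}
\pi_\phi(\omega):=\E\,\phi(b)
\end{align*}
is a symmetric function of the $s$ largest eigenvalues $\omega_1,\ldots,\omega_s$ of $M^\trans\Sigma^{-1}M$, which are the \emph{noncentrality parameters}. The four classical tests, due to Roy, Lawley--Hotelling, Wilks, and Pillai, reject for large values of
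\begin{align*}
b_1,\qquad \sum_i\frac{b_i}{1-b_i},\qquad \prod_i\frac{1}{1-b_i},\qquad \sum_i b_i,
\end{align*}
respectively. All four are monotone.

One expects a stronger signal to be easier to detect. Das Gupta, Anderson, and Mudholkar~\cite{DAM1964} proved that $\pi_\phi$ increases in each $\omega_i$ if the acceptance region is convex in each column of $Y$ separately. This applies to the first three tests above. For Pillai's test, Perlman~\cite{Per1974} obtained monotonicity when the critical value is small enough. Perlman and Olkin~\cite{PO1980} then used the FKG inequality to show that every monotone test is unbiased, that is, $\pi_\phi(\omega)\ge\pi_\phi(0)$. They also gave a partial monotonicity result, but left open whether $\pi_\phi$ increases in each $\omega_i$ for every monotone test. Later, Groeneboom and Truax~\cite{GT2000} and Richards~\cite{Ric2004} showed that the total positivity needed to extend the FKG argument fails. We answer the question affirmatively, in a coefficientwise form.

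\begin{theorem}\label{thm:main1}
Let $\phi$ be a monotone test and let $1\le i\le s$. Then
\begin{align*}
e^{(\omega_1+\cdots+\omega_s)/2}\,\frac{\partial\pi_\phi}{\partial\omega_i}
\end{align*}
is an entire function of $\omega$ whose Taylor coefficients at the origin are all nonnegative. Its constant term is positive unless $\phi$ is trivial. In particular, the power of every nontrivial monotone test is strictly increasing in each noncentrality parameter.
\end{theorem}

The closest earlier result known to us comes from random matrix theory. For a complex square matrix, \'Sniady~\cite{Sni2002} showed that increasing the singular values of the matrix stochastically increases those of its Gaussian perturbation. Banks, Kulkarni, Mukherjee, and Srivastava~\cite{BKMS2021} proved the real version. When $p=r$, their theorem and the conditioning in Lemma~\ref{le:power} below give the weak monotonicity of $\pi_\phi$, although we have not seen this consequence recorded. Their proof compares two stochastic differential equations, and we expect that it adapts to rectangular matrices. We do not see how to obtain the signs of the Taylor coefficients in that way.

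Our method is taken from the proof by Chern and Shi~\cite{CS2026} of the strong $q$-log-convexity of the $d$-Hoggatt polynomials. Their inequality says that a quotient of two Schur function series grows when a letter $z$ is adjoined to the alphabet. They split the alphabet, branch in $z$, and expand in the Schur functions of another block $A$. What remains is the positivity of an auxiliary family indexed by a partition $\beta$. A power function is a quotient of the same kind, with zonal polynomials in place of Schur functions and the noncentrality parameters as the alphabet, and we apply the same reduction to it. The positivity of our auxiliary family needs a different proof, which uses Lagrange interpolation where theirs uses the Littlewood--Richardson rule.

For $\theta>0$ and an alphabet $X=(x_1,\ldots,x_N)$, put $|X|:=x_1+\cdots+x_N$. Let $C_\kappa(X)$ be the \emph{Jack polynomials} with parameter $\alpha=1/\theta$, normalized by
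\begin{align}\label{eq:C-norm}
\sum_{|\kappa|=k}C_\kappa(X)=|X|^k.
\end{align}
For $\theta=1/2$, these are the \emph{zonal polynomials}. Given a real function $g$ on partitions with at most $N$ parts, define the formal series
\begin{align*}
\cF_X(g):=\sum_\kappa g(\kappa)\frac{C_\kappa(X)}{|\kappa|!}.
\end{align*}
We write $A\oplus z$ for the alphabet $A$ followed by the letter $z$. The next theorem is the main step of the paper.

\begin{theorem}\label{thm:main2}
Let $\theta>0$ and $A=(x_1,\ldots,x_{N-1})$. If $g(\kappa)\le g(\lambda)$ whenever $\kappa\subseteq\lambda$, then
\begin{align*}
\frac{\partial}{\partial z}\cF_{A\oplus z}(g)-\cF_{A\oplus z}(g)
\end{align*}
has nonnegative coefficients in the basis $C_\beta(A)z^t$. In particular, its monomial coefficients are nonnegative.
\end{theorem}

The same question arises when testing the independence of two sets of variates. Let $U$ and $V$ have sizes $p\times(r+n)$ and $r\times(r+n)$, with $p\le\min(r,n)$. Suppose that the columns of $\binom{U}{V}$ are independent copies of a centered nonsingular Gaussian vector with canonical correlations $\rho_1,\ldots,\rho_p$. Invariant tests are now functions $\phi(b)$ of the squared sample canonical correlations, which are the eigenvalues of
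\begin{align*}
UV^\trans(VV^\trans)^{-1}VU^\trans(UU^\trans)^{-1}.
\end{align*}
Anderson and Das Gupta~\cite{AD1964} proved monotonicity of the power under a convexity assumption, and Perlman and Olkin~\cite{PO1980} proved unbiasedness for all monotone tests. Their conditioning argument transfers Theorem~\ref{thm:main1} to this setting.

\begin{theorem}\label{thm:main3}
The power of every nontrivial monotone test of independence is strictly increasing in each $\rho_i$.
\end{theorem}

Finally, one may fix $\omega_1+\cdots+\omega_s$ and ask how the power depends on the way this total is divided. Eaton and Perlman~\cite{EP1974} showed that the power of the Roy and Lawley--Hotelling tests is Schur-convex in $(\sqrt{\omega_1},\ldots,\sqrt{\omega_s})$. For Wilks' test, which is the likelihood ratio test, numerical comparisons go back to Pillai and Jayachandran~\cite{PJ1967}. We are not aware of an earlier proof of the following exact statement.

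\begin{theorem}\label{thm:main4}
Let $n\ge p$. At every significance level, the power of Wilks' test is a Schur-concave function of $\omega$. For a given value of $\omega_1+\cdots+\omega_s$, it is therefore smallest at the alternatives of rank one and largest when all $\omega_i$ are equal.
\end{theorem}

\textbf{Outline of the paper.} Section~\ref{sec:power} expands power functions in zonal polynomials and deduces Theorems~\ref{thm:main1} and~\ref{thm:main3} from Theorem~\ref{thm:main2}. Section~\ref{sec:Jack} records the facts about Jack polynomials that we need, and Section~\ref{sec:Wilks} uses them to prove Theorem~\ref{thm:main4}. The last two sections are devoted to Theorem~\ref{thm:main2}. We treat the auxiliary family in Section~\ref{sec:aux} and split the alphabet in Section~\ref{sec:split}.

\section{Power functions of monotone tests}\label{sec:power}

In this section $\theta=1/2$. For a symmetric matrix $W$, let $y(W)$ list its eigenvalues in decreasing order, and put $C_\kappa(W):=C_\kappa(y(W))$.

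For $d\in(0,\infty)^N$, let $T_d$ be a lower triangular $N\times N$ matrix with independent entries. The entries below the diagonal are standard normal, and the $j$-th diagonal entry is the positive square root of a $\chi^2_{d_j}$ variable. Set
\begin{align*}
y_d:=y(T_dT_d^\trans).
\end{align*}
We first restate the expansion of James~\cite{Jam1964} as a mixture of these laws.

\begin{lemma}\label{le:mixture}
Let $W$ be an $N\times N$ noncentral Wishart matrix with $\nu\ge N$ degrees of freedom and identity covariance. Suppose that its noncentrality matrix $\Omega$ has eigenvalues $2x_1,\ldots,2x_N$. Then, for every Borel function $F\ge0$,
\begin{align}\label{eq:mixture}
\E F(y(W))=e^{-|X|}\sum_\kappa\frac{C_\kappa(X)}{|\kappa|!}\,\E F(y_{d(\kappa)}),
\end{align}
where $d(\kappa)_j:=\nu-j+1+2\kappa_j$.
\end{lemma}

\begin{proof}
Let $(a)_k:=a(a+1)\cdots(a+k-1)$ and $(a)_\kappa:=\prod_j\big(a-\frac{j-1}{2}\big)_{\kappa_j}$. By \cite[Theorem~10.3.2]{Mui1982}, the density of $W$ with respect to the central Wishart law is
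\begin{align*}
e^{-|X|}\sum_\kappa\frac{C_\kappa(\Omega W/4)}{(\nu/2)_\kappa\,|\kappa|!}.
\end{align*}
We use two integrals over the Haar probability measure of $O(N)$, from \cite[Theorem~7.2.5]{Mui1982} and \cite[Section~XI.3]{FK1994}:
\begin{align*}
\int C_\kappa(\Omega HWH^\trans)\,dH=\frac{C_\kappa(\Omega)C_\kappa(W)}{C_\kappa(I)},\qquad
\int\Delta_\kappa(HWH^\trans)\,dH=\frac{C_\kappa(W)}{C_\kappa(I)}.
\end{align*}
Here $\Delta_\kappa(W):=\prod_jT_{jj}^{2\kappa_j}$, where $W=TT^\trans$ is the lower triangular Cholesky factorization. The central law and $F(y(W))$ are both invariant under orthogonal conjugation. Writing $\E_0$ for the central expectation, we thus obtain
\begin{align*}
\E F(y(W))=e^{-|X|}\sum_\kappa\frac{C_\kappa(X)}{|\kappa|!}\,
\E_0\bigg[F(y(W))\frac{\Delta_\kappa(W)}{2^{|\kappa|}(\nu/2)_\kappa}\bigg].
\end{align*}
All terms are nonnegative, which justifies the interchanges.

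By Bartlett's decomposition, the central law of $T$ is that of $T_{d(\varnothing)}$. Multiplying the $\chi^2_d$ density at $u$ by $u^k/(2^k(d/2)_k)$ gives the $\chi^2_{d+2k}$ density. Hence the last expectation equals $\E F(y_{d(\kappa)})$.
\end{proof}

The symmetry in the next lemma is a probabilistic form of the Weyl group invariance of spherical functions.

\begin{lemma}\label{le:triangular}
The law of $y_d$ is symmetric in $d_1,\ldots,d_N$. If $F$ is bounded and nondecreasing for the coordinatewise order, then $\E F(y_d)$ is nondecreasing in each $d_j$.
\end{lemma}

\begin{proof}
For the symmetry, it is enough to exchange $d_j$ and $d_{j+1}$. Write
\begin{align*}
T_d=\begin{pmatrix}T'&0&0\\G_1&B&0\\G_2&G_3&T''\end{pmatrix},
\end{align*}
where the $2\times2$ block $B$ occupies rows and columns $j$ and $j+1$. Let $Q:=B(B^\trans B)^{-1/2}$ and $J:=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Then $Q$ is orthogonal and $Q^\trans BQ^\trans=B^\trans$. Moreover, $JB^\trans J$ is $B$ with its two diagonal entries exchanged.

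Multiply rows $j,j+1$ of $T_d$ on the left by $JQ^\trans$, and columns $j,j+1$ on the right by $Q^\trans J$. The singular values do not change, and the blocks $B$, $G_1$, $G_3$ become $JB^\trans J$, $JQ^\trans G_1$, $G_3Q^\trans J$. Conditionally on $B$, the last two blocks are still independent standard Gaussian matrices, independent of $T'$, $T''$, and $G_2$. The new matrix therefore has the law of $T_d$ with $d_j$ and $d_{j+1}$ exchanged.

By symmetry, we need the monotonicity only in $d_N$. To increase $d_N$, we add an independent chi-squared variable to the square of the last diagonal entry of $T_d$. This adds the same nonnegative quantity to the $(N,N)$ entry of $T_dT_d^\trans$ and changes no other entry. Hence no eigenvalue decreases.
\end{proof}

We return to the MANOVA problem. After multiplying $Y$ and $Z$ by $\Sigma^{-1/2}$, we may assume that $\Sigma=I$. Put $S:=ZZ^\trans$. For positive semidefinite $W$ with $W+S$ invertible, let $b(W,S)$ list the eigenvalues of $W(W+S)^{-1}$ in decreasing order.

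\begin{lemma}\label{le:power}
Let $\phi$ be monotone and put $X:=(\omega_1/2,\ldots,\omega_s/2)$. There is a function $g_\phi$ with values in $[0,1]$, nondecreasing under inclusion of partitions, such that
\begin{align}\label{eq:power}
\pi_\phi(\omega)=e^{-|X|}\cF_X(g_\phi).
\end{align}
If $\phi$ is nontrivial, then $g_\phi((1))>g_\phi(\varnothing)$.
\end{lemma}

\begin{proof}
For $y_1\ge\cdots\ge y_s>0$, let $D_y$ be the $p\times p$ matrix $\diag(y_1,\ldots,y_s,0,\ldots,0)$. Since $p\le r+n$, the matrix $D_y+S$ is almost surely invertible. Set
\begin{align*}
F(y):=\E\,\phi(b(D_y,S)).
\end{align*}
The numbers $1-b_i(W,S)$ are the eigenvalues of $S^{1/2}(W+S)^{-1}S^{1/2}$, and this matrix decreases in the positive semidefinite order as $W$ increases. Thus $F$ is nondecreasing.

The matrix $S$ is independent of $Y$, and its law is invariant under orthogonal conjugation. Conditioning on $Y$ therefore gives $\pi_\phi(\omega)=\E F(y)$, where $y$ lists the nonzero eigenvalues of $YY^\trans$. One of $YY^\trans$ and $Y^\trans Y$ is an $s\times s$ noncentral Wishart matrix with $\nu=\max(p,r)$ degrees of freedom, whose noncentrality matrix has eigenvalues $\omega$. By Lemma~\ref{le:mixture}, we obtain \eqref{eq:power} with
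\begin{align*}
g_\phi(\kappa):=\E F(y_{d(\kappa)}).
\end{align*}
This function is nondecreasing by Lemma~\ref{le:triangular}.

For the last assertion, take $M=0$ and write $YY^\trans=RW_0$ with $R:=\tr YY^\trans$. The variable $R$ is chi-squared and independent of $(W_0,S)$. The proof of Lemma~\ref{le:mixture} shows that $y_{d((1))}$ has the central law weighted by $R/\E R$. Therefore
\begin{align*}
g_\phi((1))-g_\phi(\varnothing)=\frac{\operatorname{Cov}(\eta(R),R)}{\E R},\qquad
\eta(u):=\E\,\phi(b(uW_0,S)).
\end{align*}
As $\eta$ is nondecreasing, the covariance is positive unless $\eta$ is constant on $(0,\infty)$.

Suppose that $\eta$ is constant. Then, almost surely, the nondecreasing function $u\mapsto\phi(b(uW_0,S))$ is constant. Let $(W_0',S')$ be an independent copy of $(W_0,S)$. Almost surely, $b(W_0,S)$ and $b(W_0',S')$ both have exactly $p-s$ entries equal to $0$ and $p-\min(p,n)$ entries equal to $1$. Scaling $W_0$ by $u$ replaces each entry $b_i$ by $ub_i/(1-b_i+ub_i)$. Hence $b(uW_0,S)\ge b(W_0',S')$ for all large $u$, and so
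\begin{align*}
\phi(b(W_0,S))\ge\phi(b(W_0',S'))
\end{align*}
almost surely. By symmetry the two sides are equal, which means that $\phi$ is trivial.
\end{proof}

We now assume Theorem~\ref{thm:main2} and derive its statistical consequences.

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
The polynomials $C_\kappa$ have nonnegative monomial coefficients, as recalled in Section~\ref{sec:Jack}. By \eqref{eq:C-norm}, the series $\cF_X(g_\phi)$ is therefore majorized by $e^{|X|}$, so it is entire. By symmetry we may take $i=s$. Writing $X=A\oplus z$, we get from \eqref{eq:power} that
\begin{align*}
2e^{|X|}\frac{\partial\pi_\phi}{\partial\omega_s}
=\frac{\partial}{\partial z}\cF_{A\oplus z}(g_\phi)-\cF_{A\oplus z}(g_\phi).
\end{align*}
The right-hand side has nonnegative coefficients by Theorem~\ref{thm:main2}. Its constant term is $g_\phi((1))-g_\phi(\varnothing)$, which is positive for nontrivial $\phi$ by Lemma~\ref{le:power}.
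\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
Invertible linear transformations of $U$ and of $V$ preserve the sample canonical correlations. We may thus assume that $V$ has independent standard normal entries and that
\begin{align*}
U=\Theta^{1/2}V_0+G,\qquad \Theta:=\diag\bigg(\frac{\rho_1^2}{1-\rho_1^2},\ldots,\frac{\rho_p^2}{1-\rho_p^2}\bigg).
\end{align*}
Here $V_0$ consists of the first $p$ rows of $V$, and $G$ is an independent standard Gaussian matrix.

Condition on $V$, and choose an orthogonal matrix $(Q_1,Q_2)$ whose first $r$ columns $Q_1$ span the row space of $V$. Then $Y:=UQ_1$ and $Z:=UQ_2$ form a MANOVA model with $\Sigma=I$, whose roots $b$ are the squared sample canonical correlations. Its noncentrality parameters are the eigenvalues of $\Theta^{1/2}K\Theta^{1/2}$, where $K:=V_0V_0^\trans$. The power of the independence test is consequently
\begin{align*}
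\E\,\pi_\phi\big(y(K^{1/2}\Theta K^{1/2})\big).
\end{align*}
When one $\rho_i$ increases, no eigenvalue of $K^{1/2}\Theta K^{1/2}$ decreases, and their sum almost surely increases strictly. Theorem~\ref{thm:main1} finishes the proof.
\end{proof}

\section{Preliminaries on Jack polynomials}\label{sec:Jack}

Our references for this section are Macdonald~\cite[Chapter~VI]{Mac1995} and Okounkov and Olshanski~\cite{OO1997}. The parameter $\theta>0$ is arbitrary.

A \emph{partition} with at most $N$ parts is a vector $\kappa\in\mathbb{Z}^N$ with $\kappa_1\ge\cdots\ge\kappa_N\ge0$. Its \emph{size} is $|\kappa|:=\sum_i\kappa_i$, and $\kappa\subseteq\lambda$ means that $\kappa_i\le\lambda_i$ for all $i$. We denote the unit vectors by $\varepsilon_1,\ldots,\varepsilon_N$ and use the \emph{shifted coordinates}
\begin{align*}
\ell_i=\ell_i(\kappa):=\kappa_i-\theta i.
\end{align*}
They satisfy $\ell_i-\ell_j\ge\theta$ for $i<j$.

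Let $P_\kappa$ be the monic Jack polynomial. Then
\begin{align}\label{eq:CP}
\frac{C_\kappa}{|\kappa|!}=\frac{P_\kappa}{h_\kappa},\qquad
h_\kappa:=\prod_{\square\in\kappa}\big(\operatorname{arm}(\square)+\theta\operatorname{leg}(\square)+1\big).
\end{align}
In row $i$, the cells of leg length $j-i$ lie in columns $\kappa_{j+1}+1,\ldots,\kappa_j$, where $\kappa_{N+1}:=0$. Grouping the cells accordingly gives
\begin{align}\label{eq:hook}
h_\kappa=\prod_{i=1}^N\Gamma(\ell_i+\theta N+1)\prod_{1\le i<j\le N}\frac{\Gamma(\ell_i-\ell_j+1-\theta)}{\Gamma(\ell_i-\ell_j+1)}.
\end{align}

Let $\beta$ have at most $N-1$ parts, and put $m_j:=\beta_j-\theta j$ for $1\le j\le N$, with $\beta_N:=0$. The skew diagram $\kappa/\beta$ is a \emph{horizontal strip} if
\begin{align}\label{eq:HS}
\kappa_1\ge\beta_1\ge\kappa_2\ge\cdots\ge\beta_{N-1}\ge\kappa_N\ge0.
\end{align}
For $A=(x_1,\ldots,x_{N-1})$, the \emph{branching rule} \cite[Chapter~VI, Sections~7 and~10]{Mac1995}, \cite[Section~2]{OO1997} reads
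\begin{align}\label{eq:branching}
P_\kappa(A\oplus z)=\sum_\beta\psi_{\kappa/\beta}\,P_\beta(A)\,z^{|\kappa|-|\beta|}.
\end{align}
The sum runs over all $\beta$ satisfying \eqref{eq:HS}, and
\begin{align}\label{eq:psi}
\psi_{\kappa/\beta}=\prod_{1\le i\le j\le N-1}
\frac{f(m_i-m_j)\,f(\ell_i-\ell_{j+1}-\theta)}{f(\ell_i-m_j)\,f(m_i-\ell_{j+1}-\theta)},\qquad
f(u):=\frac{\Gamma(u+1)}{\Gamma(u+\theta)}.
\end{align}
Every argument of $f$ here is nonnegative, so $\psi_{\kappa/\beta}>0$. By induction on $N$, the Jack polynomials have nonnegative monomial coefficients.

Next we recall how to remove cells. For $k=|\kappa|\le K$, define $q(\lambda,\kappa)$ by
\begin{align*}
|X|^{K-k}C_\kappa(X)=\sum_{|\lambda|=K}q(\lambda,\kappa)\,C_\lambda(X).
\end{align*}
By \eqref{eq:C-norm}, we have $\sum_{|\kappa|=k}q(\lambda,\kappa)=1$. The \emph{Pieri rule} \cite[Chapter~VI, (6.24)]{Mac1995} says that the coefficient of $P_\lambda$ in $|X|P_{\lambda-\varepsilon_a}$ is
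\begin{align*}
\prod_{i<a}\frac{(\ell_i-\ell_a+\theta)(\ell_i-\ell_a+1-\theta)}{(\ell_i-\ell_a)(\ell_i-\ell_a+1)},
\qquad \ell=\ell(\lambda),
\end{align*}
and that no other terms occur. Combining this with \eqref{eq:CP} and \eqref{eq:hook}, we find that $q_a(\lambda):=q(\lambda,\lambda-\varepsilon_a)$ is given by
\begin{align}\label{eq:down}
q_a(\lambda)=\frac{\lambda_a+\theta(N-a)}{|\lambda|}\prod_{c\ne a}\bigg(1-\frac{\theta}{\ell_a-\ell_c}\bigg)\ge0.
\end{align}
The right-hand side vanishes if $\lambda-\varepsilon_a$ is not a partition. For several steps, the dimension formula of \cite[Section~5]{OO1997} states that
\begin{align}\label{eq:shifted}
q(\lambda,\kappa)=\frac{k!}{h_\kappa}\cdot\frac{P^*_\kappa(\lambda)}{K(K-1)\cdots(K-k+1)}.
\end{align}
Here the \emph{shifted Jack polynomial} $P^*_\kappa$ is a polynomial in $\lambda_1,\ldots,\lambda_N$ whose top homogeneous component is $P_\kappa$.

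Finally, we need \emph{Lagrange interpolation}. If $\ell_1,\ldots,\ell_N$ are distinct and $Q(\xi)$ is a polynomial of degree at most $N-1$, then
\begin{align}\label{eq:Lagrange}
\sum_{a=1}^N\frac{Q(\ell_a)}{\prod_{c\ne a}(\ell_a-\ell_c)}=[\xi^{N-1}]\,Q(\xi).
\end{align}

\section{Schur-concavity of the power of Wilks' test}\label{sec:Wilks}

For two decreasing vectors with the same sum, write $x\succeq x'$ if every initial partial sum of $x-x'$ is nonnegative. A symmetric function is \emph{Schur-convex} if it is nondecreasing for this order, and \emph{Schur-concave} if it is nonincreasing. On partitions of a fixed size, $\succeq$ is the \emph{dominance order}.

For $\theta=1$, the next lemma follows from work of Bufetov and Gorin~\cite{BG2015}; see also O'Donnell and Wright~\cite{OW2016}. We adapt the argument of \cite{BG2015}, which removes one cell at a time.

\begin{lemma}\label{le:dominance}
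Let $\theta>0$. Suppose that $g$ is nondecreasing for the dominance order on the partitions of $k$ with at most $N$ parts. Then $\sum_{|\kappa|=k}g(\kappa)C_\kappa(X)$ is Schur-convex on $[0,\infty)^N$.
\end{lemma}

\begin{proof}
We first show that
\begin{align*}
g^+(\lambda):=\sum_aq_a(\lambda)\,g(\lambda-\varepsilon_a)
\end{align*}
is nondecreasing on the partitions of $k+1$. The dominance order is generated by moves of a single cell. It therefore suffices to compare $\lambda=\mu+\varepsilon_i$ and $\lambda'=\mu+\varepsilon_j$, where $i<j$ and $\mu,\lambda,\lambda'$ are partitions.

Fix $a$ outside the interval $[i,j]$, and put $\delta_c:=\ell_a(\mu)-\ell_c(\mu)$. By \eqref{eq:down}, there is a common factor $c_a\ge0$ such that
\begin{align*}
q_a(\lambda)=c_a\,\sigma(\delta_i),\qquad q_a(\lambda')=c_a\,\sigma(\delta_j),
\end{align*}
where
\begin{align*}
\sigma(\delta):=\frac{1-\theta/(\delta-1)}{1-\theta/\delta}=1-\frac{\theta}{(\delta-1)(\delta-\theta)}.
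\end{align*}
The function $\sigma$ increases on $[1+\theta,\infty)$ and decreases on $(-\infty,0)$. If $a<i$, then $1+\theta\le\delta_i<\delta_j$, so $q_a(\lambda)\le q_a(\lambda')$. If $a>j$, then $\delta_i<\delta_j<0$, so $q_a(\lambda)\ge q_a(\lambda')$.

Now couple the laws $q_a(\lambda)$ and $q_{a'}(\lambda')$. For each $a$ outside $[i,j]$, give the mass $\min(q_a(\lambda),q_a(\lambda'))$ to the pair $(a,a)$, and match the remaining mass arbitrarily. Every pair $(a,a')$ that occurs then satisfies either $a=a'$, or both $a\ge i$ and $a'\le j$. In either case,
\begin{align*}
(\lambda-\varepsilon_a)-(\lambda'-\varepsilon_{a'})=(\varepsilon_i-\varepsilon_a)+(\varepsilon_{a'}-\varepsilon_j)
\end{align*}
has nonnegative initial partial sums. Hence $g^+(\lambda)\ge g^+(\lambda')$.

Iterating, we see that $\sum_{|\kappa|=k}q(\lambda,\kappa)g(\kappa)$ is nondecreasing on the partitions $\lambda$ of any size $K\ge k$. Let $X\succeq X'$ have nonnegative rational coordinates with sum $1$. Take $\lambda=KX$ and $\lambda'=KX'$, and let $K\to\infty$ along common denominators. By \eqref{eq:shifted} and \eqref{eq:CP}, we have $q(KX,\kappa)\to C_\kappa(X)$, and likewise for $X'$. This proves the required inequality for such pairs. Continuity and homogeneity give it in general.
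\end{proof}

From here to the end of the section, $\theta=1/2$ and $n\ge p$. Wilks' test rejects for large values of $-\log\Lambda$, where
\begin{align*}
\Lambda:=\prod_i(1-b_i)=\frac{\det S}{\det(YY^\trans+S)}.
\end{align*}
The following description of its law is equivalent to the moment formula of Constantine~\cite{Con1963}.

\begin{lemma}\label{le:Wilks}
Let $X=(\omega_1/2,\ldots,\omega_s/2)$, and choose a partition $\kappa$ with probability $e^{-|X|}C_\kappa(X)/|\kappa|!$. Then $-\log\Lambda$ has the same law as
\begin{align}\label{eq:Wilks}
L_0+\sum_{(i,j)\in\kappa}\frac{E_{ij}}{\tau_{ij}},\qquad \tau_{ij}:=\frac{n+r-i+1}{2}+j-1.
\end{align}
Here $L_0$ has the null law of $-\log\Lambda$, the $E_{ij}$ are standard exponential variables, and $\kappa$, $L_0$, and the $E_{ij}$ are independent.
\end{lemma}

\begin{proof}
Let $h\ge0$ be an integer. Weighting the law of $S$ by $(\det S)^h$ raises its degrees of freedom to $n+2h$. Thus $\E\Lambda^h$ is a constant, independent of $\omega$, times $\E(\det W)^{-h}$. Here $W$ is a $p\times p$ noncentral Wishart matrix with $n+r+2h$ degrees of freedom and noncentrality matrix $MM^\trans$.

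Apply Lemma~\ref{le:mixture} with $N=p$. Padding $X$ with zeros does not change $C_\kappa(X)$ if $\kappa$ has at most $s$ parts, and gives $0$ otherwise. Since $\det(T_dT_d^\trans)$ is a product of independent $\chi^2_{d_i}$ variables, and $\E(\chi^2_d)^{-h}=2^{-h}\Gamma(d/2-h)/\Gamma(d/2)$, we obtain
\begin{align*}
\E\Lambda^h=\E e^{-hL_0}\cdot e^{-|X|}\sum_\kappa\frac{C_\kappa(X)}{|\kappa|!}\prod_{(i,j)\in\kappa}\frac{\tau_{ij}}{\tau_{ij}+h}.
\end{align*}
This is also the Laplace transform of \eqref{eq:Wilks} at $h$. A law on $[0,1]$ is determined by its moments, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main4}]
Let $g(\kappa)$ be the probability that \eqref{eq:Wilks} exceeds the critical value, given $\kappa$. By Lemma~\ref{le:Wilks}, the power is $e^{-|X|}\cF_X(g)$.

Suppose that one cell of $\kappa$ moves to a higher row and that the result is a partition. The row index of this cell decreases and its column index increases, so its rate $\tau_{ij}$ increases. The other rates stay the same. Thus $g$ is nonincreasing for the dominance order. By Lemma~\ref{le:dominance} applied to $-g$, every homogeneous component of $\cF_X(g)$ is Schur-concave. The factor $e^{-|X|}$ depends only on $\omega_1+\cdots+\omega_s$, so the power is Schur-concave.
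\end{proof}

\section{Positivity of an auxiliary family of coefficients}\label{sec:aux}

Fix $\theta>0$ and a partition $\beta$ with at most $N-1$ parts. Let $\cS$ be the set of partitions $\kappa$ satisfying \eqref{eq:HS}, and let $\cS_t$ consist of those with $|\kappa|=|\beta|+t$. For $\kappa\in\cS$, put
\begin{align*}
w(\kappa)=w^\beta(\kappa):=\psi_{\kappa/\beta}\frac{h_\beta}{h_\kappa}>0.
\end{align*}
Our auxiliary family is
\begin{align}\label{eq:Phi-def}
\Phi^\beta_t(g):=(t+1)\sum_{\kappa\in\cS_{t+1}}w(\kappa)g(\kappa)-\sum_{\kappa\in\cS_t}w(\kappa)g(\kappa),\qquad t\ge0.
\end{align}

\begin{theorem}\label{th:Phi}
If $g$ is nondecreasing under inclusion, then $\Phi^\beta_t(g)\ge0$ for all $\beta$ and $t$.
\end{theorem}

We prove this by moving the weights on $\cS_t$ to $\cS_{t+1}$, one cell at a time. The transition probabilities are partial fraction coefficients of interlacing sequences. Such probabilities go back to Kerov~\cite{Ker2000}, and related dynamics on interlacing arrays were studied by Borodin and Petrov~\cite{BP2016}. Define
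\begin{align*}
Q_+(\xi):=\prod_{j=1}^{N-1}(\xi-m_j+\theta),\qquad Q_-(\xi):=\prod_{j=1}^{N}(\xi-m_j).
\end{align*}
For $\kappa\in\cS$ with shifted coordinates $\ell$, set
\begin{align*}
u_a(\kappa):=\frac{Q_+(\ell_a)}{\prod_{c\ne a}(\ell_a-\ell_c)},\qquad
v_a(\kappa):=\frac{Q_-(\ell_a)}{\prod_{c\ne a}(\ell_a-\ell_c)}.
\end{align*}

\begin{lemma}\label{le:uv}
Let $\kappa\in\cS_t$. Then $u_a(\kappa)\ge0$ for every $a$, and
\begin{align}\label{eq:uv-sum}
\sum_{a=1}^Nu_a(\kappa)=1,\qquad \sum_{a=1}^Nv_a(\kappa)=t.
\end{align}
Moreover, $u_a(\kappa)=0$ if $\kappa+\varepsilon_a\notin\cS$, and $v_a(\kappa)=0$ if $\kappa-\varepsilon_a\notin\cS$.
\end{lemma}

\begin{proof}
The common denominator has sign $(-1)^{a-1}$. The factors of $Q_+(\ell_a)$ are
\begin{align*}
\ell_a-m_j+\theta=\kappa_a-\beta_j+\theta(j-a+1).
\end{align*}
By \eqref{eq:HS}, they are positive for $j\ge a$ and nonpositive for the $a-1$ indices $j<a$. Hence $u_a(\kappa)\ge0$.

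If $\kappa+\varepsilon_a\notin\cS$, then $a\ge2$ and $\kappa_a=\beta_{a-1}$, so the factor with $j=a-1$ vanishes. If $\kappa-\varepsilon_a\notin\cS$, then $\kappa_a=\beta_a$, so $\ell_a=m_a$ is a zero of $Q_-$.

For the first sum in \eqref{eq:uv-sum}, apply \eqref{eq:Lagrange} to $Q_+$, which is monic of degree $N-1$. For the second, apply it to $Q_-(\xi)-\prod_c(\xi-\ell_c)$. This polynomial has degree at most $N-1$, and its coefficient of $\xi^{N-1}$ is $\sum_c(\ell_c-m_c)=t$.
\end{proof}

\begin{lemma}\label{le:balance}
If $\kappa$ and $\kappa+\varepsilon_a$ both lie in $\cS$, then
\begin{align}\label{eq:balance}
w(\kappa)\,u_a(\kappa)=w(\kappa+\varepsilon_a)\,v_a(\kappa+\varepsilon_a).
\end{align}
\end{lemma}

\begin{proof}
We divide \eqref{eq:psi} by \eqref{eq:hook} and keep track of the dependence on $\kappa$. For a pair $i<j$, the factors involving both $\ell_i$ and $\ell_j$ combine to
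\begin{align*}
f(\ell_i-\ell_j-\theta)\,\frac{\Gamma(\ell_i-\ell_j+1)}{\Gamma(\ell_i-\ell_j+1-\theta)}=\ell_i-\ell_j.
\end{align*}
Since $m_N=-\theta N$, the remaining factors give
\begin{align}\label{eq:w-product}
w(\kappa)=c_\beta\prod_{i<j}(\ell_i-\ell_j)\prod_{i=1}^Nw_i(\ell_i),
\end{align}
where $c_\beta>0$ does not depend on $\kappa$ and
\begin{align*}
w_i(\xi):=\frac{\prod_{j=i}^{N-1}\Gamma(\xi-m_j+\theta)}{\prod_{j=i}^{N}\Gamma(\xi-m_j+1)}
\prod_{j=1}^{i-1}\frac{\Gamma(m_j-\xi)}{\Gamma(m_j-\xi+1-\theta)}.
\end{align*}
By \eqref{eq:HS}, all arguments of $\Gamma$ in \eqref{eq:w-product} are positive, both for $\kappa$ and for $\kappa+\varepsilon_a$. The functional equation of $\Gamma$ yields
\begin{align*}
\frac{w_a(\ell_a+1)}{w_a(\ell_a)}
=\frac{\prod_{j=a}^{N-1}(\ell_a-m_j+\theta)}{\prod_{j=a}^{N}(\ell_a+1-m_j)}
\prod_{j=1}^{a-1}\frac{m_j-\ell_a-\theta}{m_j-\ell_a-1}
=\frac{Q_+(\ell_a)}{Q_-(\ell_a+1)}.
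\end{align*}
Consequently,
\begin{align*}
\frac{w(\kappa+\varepsilon_a)}{w(\kappa)}
=\frac{Q_+(\ell_a)}{Q_-(\ell_a+1)}\prod_{c\ne a}\frac{\ell_a+1-\ell_c}{\ell_a-\ell_c}
=\frac{u_a(\kappa)}{v_a(\kappa+\varepsilon_a)},
\end{align*}
which is \eqref{eq:balance}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Phi}]
By Lemma~\ref{le:uv}, we may restrict the sums over $a$ below to those indices for which the partition with a cell added or removed lies in $\cS$. The second identity in \eqref{eq:uv-sum} and Lemma~\ref{le:balance} give
\begin{align*}
(t+1)\sum_{\lambda\in\cS_{t+1}}w(\lambda)g(\lambda)
&=\sum_{\lambda\in\cS_{t+1}}\sum_aw(\lambda)v_a(\lambda)g(\lambda)\\
&=\sum_{\kappa\in\cS_t}\sum_aw(\kappa)u_a(\kappa)g(\kappa+\varepsilon_a).
\end{align*}
Inserting this in \eqref{eq:Phi-def} and using the first identity in \eqref{eq:uv-sum}, we arrive at
\begin{align*}
\Phi^\beta_t(g)=\sum_{\kappa\in\cS_t}\sum_aw(\kappa)\,u_a(\kappa)\big(g(\kappa+\varepsilon_a)-g(\kappa)\big).
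\end{align*}
Every term on the right is nonnegative.
\end{proof}

\section{Splitting the alphabet}\label{sec:split}

The following identity plays the part of the alphabet-splitting identity in \cite[Section~6]{CS2026}.

\begin{lemma}\label{le:split}
Let $A=(x_1,\ldots,x_{N-1})$. For every function $g$,
\begin{align}\label{eq:split}
\frac{\partial}{\partial z}\cF_{A\oplus z}(g)-\cF_{A\oplus z}(g)
=\sum_{t\ge0}z^t\sum_\beta\frac{C_\beta(A)}{|\beta|!}\,\Phi^\beta_t(g),
\end{align}
where $\beta$ runs over all partitions with at most $N-1$ parts.
\end{lemma}

\begin{proof}
By \eqref{eq:CP} and \eqref{eq:branching},
\begin{align*}
\frac{C_\kappa(A\oplus z)}{|\kappa|!}=\sum_\beta\frac{C_\beta(A)}{|\beta|!}\,w^\beta(\kappa)\,z^{|\kappa|-|\beta|},
\end{align*}
where the sum is over those $\beta$ for which $\kappa/\beta$ is a horizontal strip. Multiply by $g(\kappa)$ and sum over $\kappa$. The coefficient of $z^tC_\beta(A)/|\beta|!$ in $\cF_{A\oplus z}(g)$ is then $\sum_{\kappa\in\cS_t}w^\beta(\kappa)g(\kappa)$. Differentiating in $z$ and comparing with \eqref{eq:Phi-def} gives \eqref{eq:split}.
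\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
By Theorem~\ref{th:Phi}, every coefficient $\Phi^\beta_t(g)$ in \eqref{eq:split} is nonnegative. This is the first assertion. The second follows because each $C_\beta(A)$ has nonnegative monomial coefficients.
\end{proof}

\end{document}
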